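\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\Cap}{\operatorname{Cap}}
\newcommand{\Id}{\operatorname{Id}}

\title{A Short Proof of the Gauss-Curvature Comparison for $p$-Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be a smooth bounded convex domain whose Gauss--Kronecker curvature has minimum $K_->0$ and maximum $K_+$. Jin recently proved that
\[
\Cap_p\left(B(K_+^{\frac1{1-n}})\right)\le\Cap_p(\Omega)\le\Cap_p\left(B(K_-^{\frac1{1-n}})\right),
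\]
where the first inequality holds for $1<p<n$, the second holds for $1<p\le\frac{n+1}2$, and equality in either one characterizes balls. We give a short proof of this theorem that uses no partial differential equation. The upper bound comes from an explicit test function, one application of H\"older's inequality, and the classical Blaschke--Santal\'o inequality. The same few lines settle the equality case for all $p$ in the range, including the endpoint.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 31B15; Secondary 52A40, 53A07.

\smallskip
\noindent\textbf{Keywords.}
$p$-capacity, Gauss--Kronecker curvature, support function, Blaschke--Santal\'o inequality.

\section{Introduction}

Let $n\ge3$ and $1<p<n$. A function $\varphi\in C_c^\infty(\R^n)$ is called admissible for a bounded domain $\Omega\subset\R^n$ if $\varphi\ge1$ on $\overline\Omega$, and the $p$-capacity of $\Omega$ is
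\begin{equation}\label{eq:capacity}
 \Cap_p(\Omega):=\inf\left\{\int_{\R^n}|\nabla\varphi|^p\,dx:\ \varphi\text{ is admissible for }\Omega\right\}.
\end{equation}
A ball $B(R)$ of radius $R$ has
\begin{equation}\label{eq:ball}
 \Cap_p(B(R))=\left(\frac{n-p}{p-1}\right)^{p-1}|\Sph^{n-1}|\,R^{n-p}.
\end{equation}

Estimating capacity by geometric data is a classical subject, for which we refer to the books of P\'olya and Szeg\H{o} \cite{PolyaSzego} and Maz'ya \cite{Mazya}. Bounds involving the boundary area together with the principal curvatures or the mean curvature can be found in \cite{HurtadoPalmerRitore,Xiao}. Jin \cite{Jin} discovered that, for convex domains, the extreme values of the Gauss--Kronecker curvature alone give sharp bounds on both sides.

For a smooth bounded convex domain $\Omega$, let $\nu$ be the outer unit normal of $\partial\Omega$, and let $\kappa_1,\ldots,\kappa_{n-1}\ge0$ be the eigenvalues of $d\nu$. Put
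\[
 K=\kappa_1\cdots\kappa_{n-1},\qquad K_-=\min_{\partial\Omega}K,\qquad K_+=\max_{\partial\Omega}K.
\]
Our purpose is to give a simple proof of the following result, which is \cite[Theorem~1.1]{Jin}.

\begin{theorem}\label{thm:main}
Suppose that $n\ge3$ and that $\Omega\subset\R^n$ is a smooth bounded convex domain with $K_->0$. Then
\begin{align}
 \Cap_p(\Omega)&\ge\Cap_p\left(B(K_+^{\frac1{1-n}})\right)
 &&\text{for }1<p<n,\label{eq:lower}\\
 \Cap_p(\Omega)&\le\Cap_p\left(B(K_-^{\frac1{1-n}})\right)
 &&\text{for }1<p\le\frac{n+1}2.\label{eq:upper}
\end{align}
For each of the two inequalities and each $p$ in its range, equality occurs exactly when $\Omega$ is a ball.
\end{theorem}

The difficult half is \eqref{eq:upper}. The proof in \cite{Jin}, which is the only earlier one we know, follows the level sets of the capacitary potential. It relies on Lewis' theory of convex rings \cite{Lewis}, on the Ma--Zhang concavity theorem for the curvature of these level sets \cite{MaZhang}, and on the asymptotics of the potential at infinity. For $p<\frac{n+1}2$, equality is handled there by Alexandrov's theorem. The endpoint needs a separate argument, using a differential inequality from inside the proof in \cite{MaZhang}, the strong minimum principle, and uniqueness in the Minkowski problem.

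We use none of these tools. A test function whose level sets are dilates of $\partial\Omega$ bounds the capacity by $\int_{\partial\Omega}h^{1-p}\,dA$, where $h(y)=\langle y,\nu(y)\rangle$. With $\alpha=\frac{p-1}{n-1}$, we then factor
\begin{equation}\label{eq:factor}
 h^{1-p}K^{1-\alpha}=h^{\alpha}\,\bigl(h^{-n}K\bigr)^{\alpha}\,K^{1-2\alpha}.
\end{equation}
The functions $h$, $h^{-n}K$ and $K$ integrate to $n$ times the volumes of $\Omega$, of its polar body, and of the unit ball. H\"older's inequality and the Blaschke--Santal\'o inequality therefore finish the proof as soon as $1-2\alpha\ge0$. This condition is precisely $p\le\frac{n+1}2$.

The two ingredients are known separately. The test-function bound is due to P\'olya and Szeg\H{o} \cite{PolyaSzego} for $n=3$, $p=2$, and appears for general $p$ in Ludwig--Xiao--Zhang \cite[Lemma~1]{LudwigXiaoZhang}. Combining H\"older's inequality with the Blaschke--Santal\'o inequality is a standard device in the theory of affine surface areas; see Lutwak \cite{Lutwak} and Werner--Ye \cite{WernerYe}. What we add is the observation that together they yield \eqref{eq:upper} and its rigidity. For \eqref{eq:lower} we keep Jin's integration along normal rays, and we replace his treatment of equality by an elementary one. Apart from basic facts about convex hypersurfaces, the Blaschke--Santal\'o inequality is the only result we quote, and we do not need its equality case. The pinching and Cartan--Hadamard theorems of \cite{Jin} are separate results and are not considered here.

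Section~\ref{sec:prelim} fixes the notation and records three boundary integrals. Section~\ref{sec:upper} contains the two estimates behind the upper bound. In Section~\ref{sec:lower} we prove the normal-ray estimate and deduce Theorem~\ref{thm:main}. We end with a short proof of Jin's observation that the range in \eqref{eq:upper} is optimal when $n\ge4$.

\section{Preliminaries}\label{sec:prelim}

From now on $\Omega$ is as in Theorem~\ref{thm:main}, translated so that its centroid is the origin. For $1<p<n$ we abbreviate
\[
 \alpha=\frac{p-1}{n-1}\in(0,1),\qquad \beta=\frac{n-p}{p-1}>0,
 \qquad\text{so that}\quad \beta+1=\frac{n-1}{p-1}.
\]
In this notation \eqref{eq:ball} reads
\begin{equation}\label{eq:model}
 \Cap_p\left(B(K_\pm^{\frac1{1-n}})\right)=\beta^{p-1}|\Sph^{n-1}|\,K_\pm^{\alpha-1}.
\end{equation}

\subsection{Support function and polar body}

The support function and the polar body of $\Omega$ are
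\[
 h_\Omega(\theta)=\max_{x\in\overline\Omega}\langle x,\theta\rangle,
 \qquad
 \Omega^\circ=\{\xi\in\R^n:\ h_\Omega(\xi)\le1\}.
\]
On $\partial\Omega$ we set $h(y)=\langle y,\nu(y)\rangle=h_\Omega(\nu(y))>0$. Since $K>0$, the Gauss map $\nu:\partial\Omega\to\Sph^{n-1}$ is a diffeomorphism with Jacobian $K$; see \cite[Section~2.5]{Schneider}. Consequently,
\begin{equation}\label{eq:three}
 \int_{\partial\Omega}K\,dA=|\Sph^{n-1}|,\quad
 \int_{\partial\Omega}h\,dA=n|\Omega|,\quad
 \int_{\partial\Omega}h^{-n}K\,dA=n|\Omega^\circ|.
\end{equation}
Indeed, the first identity is the change of variables $\theta=\nu(y)$, and the second is the divergence theorem for the position vector. The same change of variables turns the third integral into $\int_{\Sph^{n-1}}h_\Omega^{-n}\,d\theta$, which is $n|\Omega^\circ|$ in polar coordinates.

\subsection{The Blaschke--Santal\'o inequality}

This classical inequality \cite{Santalo} states that every bounded convex domain $\Omega\subset\R^n$ with centroid at the origin satisfies
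\begin{equation}\label{eq:santalo}
 |\Omega|\,|\Omega^\circ|\le|B(1)|^2=\frac{|\Sph^{n-1}|^2}{n^2}.
\end{equation}
Lehec \cite[Corollary~3]{Lehec} gives a short proof of exactly this form, using only induction on the dimension and the one-dimensional Pr\'ekopa--Leindler inequality.

\section{The support-function estimate}\label{sec:upper}

We begin with the test-function bound of \cite{PolyaSzego,LudwigXiaoZhang} and include its proof.

\begin{lemma}\label{lem:dilates}
For $1<p<n$,
\begin{equation}\label{eq:dilates}
 \Cap_p(\Omega)\le\beta^{p-1}\int_{\partial\Omega}h^{1-p}\,dA.
\end{equation}
\end{lemma}

\begin{proof}
The map $(r,y)\mapsto ry$ is a diffeomorphism from $(0,\infty)\times\partial\Omega$ onto $\R^n\setminus\{0\}$, with Jacobian $r^{n-1}h(y)$. Define $\mu(ry)=r$ and $\mu(0)=0$. The vector $\nabla\mu(ry)$ is parallel to $\nu(y)$ and has inner product $1$ with $y$, so $|\nabla\mu(ry)|=1/h(y)$. If $\psi\in C_c^\infty(1,\infty)$ has integral $1$, then $\varphi(x)=\int_{\mu(x)}^\infty\psi(r)\,dr$ is admissible, and
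\[
 \int_{\R^n}|\nabla\varphi|^p\,dx
 =\int_1^\infty|\psi(r)|^pr^{n-1}\,dr\int_{\partial\Omega}h^{1-p}\,dA.
\]
Let $\psi$ run through normalized smooth cutoffs of $\beta r^{-\beta-1}$. By dominated convergence, the first factor tends to $\beta^p\int_1^\infty r^{-\beta-1}\,dr=\beta^{p-1}$.
\end{proof}

The next lemma is where the restriction on $p$ enters.

\begin{lemma}\label{lem:holder}
For $1<p\le\frac{n+1}2$,
\begin{equation}\label{eq:holder}
 \int_{\partial\Omega}h^{1-p}K^{1-\alpha}\,dA\le|\Sph^{n-1}|.
\end{equation}
If equality holds, then $h^{n+1}/K$ is constant on $\partial\Omega$.
\end{lemma}

\begin{proof}
The weights $\alpha$, $\alpha$, $1-2\alpha$ are nonnegative and add up to $1$. Applying H\"older's inequality to \eqref{eq:factor}, and then using \eqref{eq:three} and \eqref{eq:santalo}, we get
\[
 \int_{\partial\Omega}h^{1-p}K^{1-\alpha}\,dA
 \le\bigl(n|\Omega|\bigr)^{\alpha}\bigl(n|\Omega^\circ|\bigr)^{\alpha}|\Sph^{n-1}|^{1-2\alpha}
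 \le|\Sph^{n-1}|.
\]
Equality in H\"older's inequality forces the positive continuous functions $h$ and $h^{-n}K$, which both carry the weight $\alpha>0$, to be proportional.
\end{proof}

\begin{remark}
At $p=\frac{n+1}2$ the integral in \eqref{eq:holder} is the $L_n$ affine surface area of $\Omega$, and \eqref{eq:holder} is the corresponding affine isoperimetric inequality of Lutwak \cite{Lutwak}.
\end{remark}

\section{The normal-ray estimate and the comparison theorem}\label{sec:lower}

\subsection{A curvature-integral lower bound}

The inequality below and the method of proving it are taken from \cite[Theorem~4.1]{Jin}. Of the equality case we need only a pointwise consequence.

\begin{lemma}\label{lem:rays}
For $1<p<n$,
\begin{equation}\label{eq:rays}
 \Cap_p(\Omega)\ge\beta^{p-1}\int_{\partial\Omega}K^{\alpha}\,dA.
\end{equation}
If equality holds, then $\kappa_1=\cdots=\kappa_{n-1}$ at every point of $\partial\Omega$.
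\end{lemma}

\begin{proof}
By convexity, $(y,s)\mapsto y+s\nu(y)$ maps $\partial\Omega\times(0,\infty)$ diffeomorphically onto $\R^n\setminus\overline\Omega$. Its Jacobian satisfies
\[
 J(y,s)=\prod_{i=1}^{n-1}(1+s\kappa_i)\ge\left(1+sK^{\frac1{n-1}}\right)^{n-1},
\]
by Jensen's inequality for the strictly convex function $t\mapsto\log(1+se^t)$ at the points $\log\kappa_i$. Hence
\begin{equation}\label{eq:resistance}
 I(y):=\int_0^\infty J(y,s)^{-\frac1{p-1}}\,ds\le\beta^{-1}K(y)^{-\frac1{n-1}},
\end{equation}
and the inequality is strict unless all $\kappa_i(y)$ agree. An admissible $\varphi$ falls from at least $1$ to $0$ along each ray, so H\"older's inequality gives
\begin{equation}\label{eq:one-ray}
 1\le\left(\int_0^\infty|\nabla\varphi|\,ds\right)^p
 \le I(y)^{p-1}\int_0^\infty|\nabla\varphi|^pJ\,ds,
\end{equation}
where $\nabla\varphi$ is evaluated at $y+s\nu(y)$. Divide by $I(y)^{p-1}$, integrate in $y$, and take the infimum over $\varphi$. With \eqref{eq:resistance}, this yields
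\[
 \Cap_p(\Omega)\ge\int_{\partial\Omega}I^{1-p}\,dA\ge\beta^{p-1}\int_{\partial\Omega}K^\alpha\,dA.
\]
In the case of equality the $\kappa_i$ agree almost everywhere, and hence everywhere by continuity.
\end{proof}

\subsection{Gauss-curvature comparison and the range of exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Balls give equality in both \eqref{eq:lower} and \eqref{eq:upper}, since $B(R)$ has $K\equiv R^{1-n}$.

Let $1<p\le\frac{n+1}2$. By Lemma~\ref{lem:dilates}, the inequality $1\le(K/K_-)^{1-\alpha}$, and Lemma~\ref{lem:holder},
\[
 \frac{\Cap_p(\Omega)}{\beta^{p-1}}
 \le\int_{\partial\Omega}h^{1-p}\,dA
 \le K_-^{\alpha-1}\int_{\partial\Omega}h^{1-p}K^{1-\alpha}\,dA
 \le K_-^{\alpha-1}|\Sph^{n-1}|.
\]
In view of \eqref{eq:model}, this is \eqref{eq:upper}. If equality holds, the second step gives $K\equiv K_-$, and the third gives that $h^{n+1}/K$ is constant. Thus $h_\Omega$ is constant on $\Sph^{n-1}$, which means that $\Omega$ is a ball.

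Now let $1<p<n$. By Lemma~\ref{lem:rays} and \eqref{eq:three},
\[
 \frac{\Cap_p(\Omega)}{\beta^{p-1}}
 \ge\int_{\partial\Omega}K^\alpha\,dA
 \ge K_+^{\alpha-1}\int_{\partial\Omega}K\,dA
 =K_+^{\alpha-1}|\Sph^{n-1}|,
\]
which is \eqref{eq:lower}. If equality holds, the first step gives $\kappa_1=\cdots=\kappa_{n-1}$, and the second gives $K\equiv K_+$. Therefore $d\nu=R^{-1}\Id$ with $R=K_+^{\frac1{1-n}}$. It follows that $y-R\nu(y)$ is constant on the connected hypersurface $\partial\Omega$, so $\Omega$ is a ball of radius $R$.
\end{proof}

Theorem~\ref{thm:main} is now proved. It was also shown in \cite{Jin}, by means of long ellipsoids, that \eqref{eq:upper} fails for larger $p$ when $n\ge4$. The following computation covers all these exponents at once.

\begin{example}\label{ex:ellipsoid}
Let $n\ge4$ and $\frac{n+1}2<p<n$. For $t\ge1$, let
\[
 E_t=\left\{(x',x_n)\in\R^{n-1}\times\R:\ |x'|^2+t^{-2}x_n^2<1\right\}.
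\]
Then $E_t$ violates the inequality in \eqref{eq:upper} for all large $t$.

\begin{proof}
On $\partial E_t$ we have $K=t^{-2}h^{n+1}$ and $\min h=1$. Thus $K_-=t^{-2}$, and by \eqref{eq:model} the comparison ball has capacity $\beta^{p-1}|\Sph^{n-1}|\,t^{2(1-\alpha)}$. The assumptions on $n$ and $p$ allow us to choose $\delta$ with
\[
 2(1-\alpha)=\frac{2(n-p)}{n-1}<\delta<\min\{1,n-p\}.
\]
It suffices to show that $\Cap_p(E_t)\ge c\,t^\delta$ with $c>0$ independent of $t$.

For $\theta\in\Sph^{n-2}$ and $|z|\le t/2$, consider the ray
\[
 r\longmapsto\bigl(r\theta,\ z(1+r/t)\bigr),\qquad r\ge\tfrac12.
\]
These rays are pairwise disjoint, start in $E_t$, and have speed at most $2$. In the coordinates $(r,\theta,z)$ the Jacobian is
\[
 J=r^{n-2}(1+r/t)\ge r^{n-2}(r/t)^{1-\delta}=t^{\delta-1}r^{n-1-\delta}.
\]
Since $\delta<n-p$, the integral $\int_{1/2}^\infty r^{-\frac{n-1-\delta}{p-1}}\,dr$ is finite. For admissible $\varphi$, H\"older's inequality applied as in \eqref{eq:one-ray} gives $\int_{1/2}^\infty|\nabla\varphi|^pJ\,dr\ge c'\,t^{\delta-1}$ on every ray, with $c'=c'(n,p,\delta)>0$. The parameters $(\theta,z)$ fill a set of measure $|\Sph^{n-2}|\,t$, and integrating over this set proves the claim.
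\end{proof}
\end{example}

\begin{remark}\label{rem:integral}
For $1<p<\frac{n+1}2$ the method gives more than \eqref{eq:upper}. Write $h^{1-p}=h^\alpha(h^{-n}K)^\alpha K^{-\alpha}$ and use H\"older's inequality with the same weights as in Lemma~\ref{lem:holder}. Together with \eqref{eq:three}, \eqref{eq:santalo} and Lemma~\ref{lem:dilates}, this yields
\[
 \Cap_p(\Omega)\le\beta^{p-1}|\Sph^{n-1}|^{2\alpha}
 \left(\int_{\partial\Omega}K^{-\frac{p-1}{n+1-2p}}\,dA\right)^{1-2\alpha}.
\]
This bound is sharp for balls. It is an upper counterpart of \eqref{eq:rays}, in which an integral of the curvature takes the place of its minimum.
\end{remark}

\end{document}
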